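# A Short Proof of the Bias and Concentration Bounds for a Density Functional Estimator

Claude

*Autonomous unpublished manuscript*

## Abstract

Singh and Póczos showed that plugging mirrored kernel density estimates into a smooth integral functional of $\beta$-Hölder densities on $[0,1]^d$ gives bias $O(n^{-\beta/(\beta+d)})$ and exponential concentration about the mean. We give a short, self-contained proof for every $\beta>0$, every dimension, and any number of densities. The bias bound follows from one elementary averaging lemma, applied once to the kernel and once to the sampling noise. It needs no decomposition of the cube and no multivariate Taylor expansion, and its constants are explicit.

## 1 Introduction

A *density functional* of probability densities $p_1,\dots,p_k$ on unit cubes $\mathcal X_1,\dots,\mathcal X_k$ is a quantity

$$
F(p_1,\dots,p_k)=\int_{\mathcal X_1\times\cdots\times\mathcal X_k} f\big(p_1(x_1),\dots,p_k(x_k)\big)\,dx, \tag{1}
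$$

where $f:\mathbb R^k\to\mathbb R$ is known. Given $n$ observations from each density, one can estimate (1) by substituting a kernel density estimate (KDE) for each $p_i$. The main theorem of Singh and Póczos [1] bounds the bias and the tails of this estimator when the KDEs are corrected at the boundary by mirroring the data.

### 1.1 Motivations and Goals

Entropies, divergences and mutual informations are built from integrals like (1), and exponential tails allow many of them to be estimated simultaneously.

The argument printed in [1] is brief because it imports its hardest step, the Bias Lemma of [2]. That lemma is proved by cutting the cube into $3^d$ regions. A standard kernel estimate handles the interior region. The other regions require a downward induction bounding all mixed derivatives near the boundary, a multivariate Taylor expansion, and multinomial and binomial summations. The proof in [1] then expands $f$ to second order and estimates the cross terms.

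**Our main contribution** is to replace these steps with two applications of one lemma. Kernel smoothing averages a function against a product measure whose low-order moments vanish. Taking an expectation over independent centered errors does the same, since the law of a centered error is a kernel of order one. Both averages can be handled one coordinate at a time, and along a single coordinate the boundary of the cube is just two points.

### 1.2 Related Work

Liu, Lafferty and Wasserman [3] treated Shannon entropy and mutual information with $d=\beta=2$. Their approach was extended to Rényi divergence in [2] and to (1) in [1]. The closest alternative to the Bias Lemma that we know is due to Pujol [4, Proposition 5.2], who extends the density by reflection, as we do. That proof covers $\beta\le2$ and nonnegative even kernels. It sums over subsets of the coordinates near the boundary and uses a multivariate expansion.

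The individual devices below are known, and what we add is their combination into a short proof of the whole theorem.

- Reflection of data is classical [5]. Boundary correction is treated as estimation of an extended density in [6], and our folding map is used to define a smoothness class in [7].
- Telescoping over coordinates is standard for product kernels (see [8, Section 6.2]). For independent random variables it is the replacement idea of Lindeberg [9].
- Splitting the bias at the mean of the KDE appears in [10].
- For concentration we keep the bounded differences method [11, 12], applied to KDEs in [13] and used in [1–3]. We include its proof, and obtain the kernel mass bound it needs in one dimension.

### Organization

Section 2 defines the estimator and Section 3 summarizes the results. The bias bound is proved in Section 4 and the concentration inequality in Section 5. Section 6, which the main theorem does not use, treats clipped estimates and conditional functionals.

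## 2 Density Functional Estimator

### 2.1 Notation

For $\beta>0$, let $\ell$ be the largest integer strictly below $\beta$. As in [1, 2], $\Sigma(\beta,L,r,m)$ consists of the $C^\ell$ functions $p$ on $[0,1]^m$ such that

- every partial derivative $Dp$ of order $\ell$ satisfies $|Dp(x)-Dp(y)|\le L\|x-y\|_r^{\beta-\ell}$, and
- all partial derivatives of orders $1,\dots,\ell$ vanish on the boundary.

We call $\phi:\mathbb R^m\to\mathbb R$ *$(\beta,M)$-smooth along axes* if its restriction $g$ to each axis-parallel line is $C^\ell$ and satisfies $|g^{(\ell)}(s)-g^{(\ell)}(t)|\le M|s-t|^{\beta-\ell}$. Variance is written $\mathbb V$.

### 2.2 Problem Statement

Let $\mathcal X_i=[0,1]^{d_i}$ and $d=\max_i d_i$. The data are $kn$ independent points $X_i^j\sim p_i$, for $1\le i\le k$ and $1\le j\le n$. We write $p(x)=(p_1(x_1),\dots,p_k(x_k))$, and the target (1) is $F(p)$.

### 2.3 Estimator

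Fix a kernel $K\in L_1(\mathbb R)$ and a bandwidth $0<h\le1$, and put $K_h(t)=K(t/h)/h$. For $s,t\in[0,1]$ and $x,y\in[0,1]^m$, define

$$
w(s,t)=K_h(s+t)+K_h(s-t)+K_h(s-2+t),\qquad W(x,y)=\prod_{j=1}^m w(x_j,y_j).
$$

The mirrored KDE and its mean are

$$
\hat p_i=\frac1n\sum_{j=1}^n W(\cdot,X_i^j),\qquad \bar p_i=\mathbb E\hat p_i,
$$

and the estimator is $F(\hat p)$. Multiplying out $W$ gives the sum over $3^m$ reflections in [2]. The Bias Lemma used in [1] concerns this unclipped KDE; we consider clipping in Section 6.

The triangle inequality gives $\|w(\cdot,t)\|_q\le3\|K_h\|_q$ for $q=1,2$. Since $W$ is a product,

$$
\|W(\cdot,y)\|_1\le A^m,\qquad \|W(\cdot,y)\|_2^2\le\big(9\|K\|_2^2/h\big)^m, \tag{2}
$$

with $A=3\|K\|_1$. For even $K$ we take $A=\|K\|_1$ instead. This is valid because the three terms of $w(\cdot,t)$ then contribute the integrals of $|K_h|$ over the non-overlapping intervals $[t,t+1]$, $[t-1,t]$ and $[t-2,t-1]$.

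## 3 Main Results

Under the assumptions stated in Sections 4 and 5 respectively, we prove the bias bound

$$
|\mathbb EF(\hat p)-F(p)|\le C_B\Big(h^\beta+\frac1{nh^d}\Big) \tag{3}
$$

and the "variance" bound

$$
\mathbb P\big(|F(\hat p)-\mathbb EF(\hat p)|>\varepsilon\big)\le2\exp\Big(-\frac{2\varepsilon^2n}{C_V^2}\Big)\qquad(\varepsilon>0). \tag{4}
$$

Neither constant depends on $n$ or $h$. Together these form the main theorem of [1], whose bias bound carries an additional term $h^{2\beta}$.

Choosing $h=n^{-1/(\beta+d)}$ gives, with probability at least $1-\eta$,

$$
|F(\hat p)-F(p)|\le 2C_B\,n^{-\frac{\beta}{\beta+d}}+C_V\sqrt{\frac{\log(2/\eta)}{2n}}.
$$

Integrating (4) gives $\mathbb V F(\hat p)\le C_V^2/n$. The mean squared error is therefore $O(n^{-1}+n^{-2\beta/(\beta+d)})$, which is the parametric rate when $\beta\ge d$.

We make explicit two hypotheses that the proofs in [1] use tacitly. The first is $K\in L_2$ for the bias bound. It enters [1] through [14, Proposition 1.1], and Section 4.2 shows that the bound is false without it. The second is that the Lipschitz condition for (4) holds on the values of the estimates, which is where [1] applies it.

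## 4 Bias Bound

Assume that $p_i\in\Sigma(\beta,L,r,d_i)$ for each $i$, and that $f\in C^2(\mathbb R^k)$ has first and second partial derivatives bounded in absolute value by $C_f$. Assume that $K\in L_2$ is supported in $[-1,1]$, with

$$
\int K(t)\,dt=1,\qquad \int t^jK(t)\,dt=0\quad(1\le j\le\ell).
$$

Then (3) holds in the explicit form

$$
|\mathbb EF(\hat p)-F(p)|\le kC_f\left(2Ld\,\|K\|_1^d\,h^\beta+\frac{(9\|K\|_2^2)^d}{nh^d}\right). \tag{5}
$$

### 4.1 Proof of Bias Bound

**Averaging Lemma.** *Let $\beta>0$ be arbitrary. Let $\phi:\mathbb R^m\to\mathbb R$ be continuous, of at most linear growth, and $(\beta,M)$-smooth along axes. Let $\nu=\nu_1\otimes\cdots\otimes\nu_m$, where each $\nu_j$ is a signed measure on $\mathbb R$ with mass $1$, total variation at most $V$, a finite absolute moment of order $\max(1,\beta)$, and vanishing moments of orders $1,\dots,\ell$. Then, for every $a\in\mathbb R^m$,*

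$$
\left|\int\phi(a+u)\,d\nu(u)-\phi(a)\right|\le MV^{m-1}\sum_{j=1}^m\int|t|^\beta\,d|\nu_j|(t).
$$

*Proof.* With $u^{(j)}=(u_1,\dots,u_j,0,\dots,0)$, write

$$
\phi(a+u)-\phi(a)=\sum_{j=1}^m\big[\phi(a+u^{(j)})-\phi(a+u^{(j-1)})\big].
$$

Fix all variables except $u_j$. By Taylor's theorem in one variable, the $j$th term is a linear combination of $u_j,\dots,u_j^\ell$ plus a remainder of size at most $M|u_j|^\beta$. Integrating in $u_j$ first leaves only the remainder. Each of the other $m-1$ integrations costs a factor of at most $V$. ∎

**First application: the kernel.** Let $\tau(t)=\operatorname{dist}(t,2\mathbb Z)$ fold $\mathbb R$ onto $[0,1]$, and let it act on vectors coordinatewise. For bounded $q$ on $[0,1]$, the substitutions $z=-t,\ t,\ 2-t$ in the three terms of $w$ give

$$
\int_0^1w(s,t)q(t)\,dt=\int_{-1}^2K_h(s-z)\,q(\tau(z))\,dz=\int_{\mathbb R}q(\tau(s+u))\,K_h(-u)\,du.
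$$

The last step holds because $[s-h,s+h]\subseteq[-1,2]$. Using this in each coordinate, we get for $x\in\mathcal X_i$

$$
\bar p_i(x)=\int(p_i\circ\tau)(x+u)\,d\nu(u),\qquad d\nu_j(t)=K_h(-t)\,dt.
$$

The bounded continuous function $p_i\circ\tau$ is $(\beta,2L)$-smooth along axes. Indeed, its restriction $g$ to an axis-parallel line consists of alternately reflected copies of a section of $p_i$. These meet continuously at the integers, where their derivatives of orders $1,\dots,\ell$ vanish, so $g\in C^\ell$. To compare $g^{(\ell)}(s)$ with $g^{(\ell)}(t)$, we may assume $|s-t|\le1$ by $2$-periodicity. The interval between $s$ and $t$ then lies within two adjacent copies, on each of which the Hölder constant is at most $L$.

The lemma, with $V=\|K\|_1\ge1$ and $\int|t|^\beta\,d|\nu_j|\le\|K\|_1h^\beta$, now yields

$$
\|\bar p_i-p_i\|_\infty\le2Ld\,\|K\|_1^d\,h^\beta. \tag{6}
$$

**Second application: the noise.** Each $\hat p_i$ is an average of $n$ i.i.d. terms, and $\|K\|_2^2\ge1/2$ by Cauchy–Schwarz. Hence (2) gives

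$$
\int_{\mathcal X_i}\mathbb V\hat p_i(x_i)\,dx_i\le\frac1n\,\mathbb E\|W(\cdot,X_i^1)\|_2^2\le\frac{(9\|K\|_2^2)^d}{nh^d}. \tag{7}
$$

So for almost every $x=(x_1,\dots,x_k)$, the independent centered errors $\hat p_i(x_i)-\bar p_i(x_i)$ have finite variances. Take $\nu_1,\dots,\nu_k$ to be their laws. As $f$ is Lipschitz and $(2,C_f)$-smooth along axes, the lemma with exponent $2$ and $V=1$ gives

$$
|\mathbb Ef(\hat p(x))-f(\bar p(x))|\le C_f\sum_{i=1}^k\mathbb V\hat p_i(x_i).
$$

Add the Lipschitz bound $|f(\bar p(x))-f(p(x))|\le C_f\sum_i\|\bar p_i-p_i\|_\infty$ and integrate over $x$. By (6) and (7), the result is (5). ∎

### 4.2 Remarks on the Assumptions

**Locally defined $f$.** Suppose $f$ is $C^2$ only near a cube $[\kappa_1,\kappa_2]^k$ containing the values of $p$, the situation of a footnote in [1]. Since $\hat p$ can leave the cube, the estimator needs a convention there. Multiply $f$ by a smooth cutoff that equals $1$ on the cube and has compact support in the region where $f$ is $C^2$. Then $F(p)$ is unchanged, and (3) and (4) both apply.

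**Square integrability is needed.** Take $k=d=\beta=1$, $p\equiv1$, $h=n^{-1/2}$, and

$$
K(t)=\tfrac18|t|^{-3/4}\,\mathbf 1_{\{0<|t|\le1\}},\qquad f(t)=\sqrt{1+(t-1)^2}-1.
$$

Every hypothesis other than $K\in L_2$ holds. A single observation within $16^{-4/3}n^{-7/6}$ of $x$ forces $\hat p(x)\ge2$ almost surely, and such an observation occurs with probability of order $n^{-1/6}$. Since $f\ge0$ and $F(p)=0$, the bias is at least a constant times $n^{-1/6}$, whereas (3) would give $O(n^{-1/2})$.

## 5 Variance Bound

Here the densities are arbitrary, and $K$ need only lie in $L_1$. Assume that $|f(a)-f(b)|\le C_f\|a-b\|_1$ on a set containing all possible values of $\hat p(x)$. Then (4) holds with

$$
C_V=2\sqrt k\,C_f\max_iA^{d_i}.
$$

For even $K$, this gives exactly the exponent reached at the end of the proof in [1, Section 5.1].

### 5.1 Proof of Variance Bound

By (2), changing one observation from $p_i$ moves $\hat p_i$ by at most $2A^{d_i}/n$ in $L_1$. It therefore moves $F(\hat p)$ by at most $c=2C_f\max_iA^{d_i}/n$. What remains is the usual proof of McDiarmid's inequality [11, 12].

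Suppose a centered variable $D$ lies in an interval of length $c$. The function $\lambda\mapsto\log\mathbb Ee^{\lambda D}$ and its derivative vanish at $0$. Its second derivative is the variance of $D$ under an exponentially tilted law, so it is at most $c^2/4$. Hence $\mathbb Ee^{\lambda D}\le e^{\lambda^2c^2/8}$.

Now reveal the $kn$ observations one at a time. Given the past, each increment of the conditional mean of $F(\hat p)$ is centered, and by independence it lies in an interval of length $c$. Iterating the last bound gives

$$
\mathbb E\,e^{\lambda(F(\hat p)-\mathbb EF(\hat p))}\le e^{kn\lambda^2c^2/8}=e^{\lambda^2C_V^2/(8n)}.
$$

Markov's inequality with $\lambda=\pm4n\varepsilon/C_V^2$ proves (4). ∎

## 6 Extension to Conditional Density Functionals

Estimates (2), (6) and (7) also control the nested functionals

$$
\Phi(p)=\int_{\mathcal Z}\psi\left(\int_{\mathcal X}G(p(x,z))\,dx\right)dz.
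$$

Here $\mathcal X$ and $\mathcal Z$ are unit cubes, $G$ may be vector-valued, and each component $p_i$ of $p$ is a density in some $d_i$ of the coordinates of $(x,z)$. The conditional functionals of [1, Section 6] arise when $p_1=P(z)$, the other $p_i$ are joint densities with $z$, and

$$
G(a)=\big(a_1,\ g(a_2/a_1,\dots,a_k/a_1)\big),\qquad\psi(s,t)=s\,f(t).
$$

Taking $\psi$ to be the identity gives (1), and also divergences, in which several densities share an argument.

### 6.1 Problem Statement, Assumptions, and Estimator

Build each $\hat p_i$ from $n$ i.i.d. points, using either independent samples or projections of a common sample. Let $\tilde p_i$ be $\hat p_i$ clipped to a compact interval $I_i$, and estimate $\Phi(p)$ by $\Phi(\tilde p)$. Smoothness of $G$ below refers to a neighborhood of $Q=\prod_iI_i$, and that of $\psi$ to a neighborhood of the convex hull of $G(Q)$.

**(a)** If $G$ and $\psi$ are $C^1$, then $\Phi(\tilde p)$ satisfies (4) with $C_V=C\max_iA^{d_i}$, where $C$ depends only on $k$, $G$, $\psi$ and $Q$.

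**(b)** Suppose $G$ and $\psi$ are $C^2$, and that the $p_i$ and $K$ are as in Section 4. Suppose also that each $p_i$ takes values in $I_i$ at distance at least $\delta>0$ from its endpoints. Then $|\mathbb E\Phi(\tilde p)-\Phi(p)|=O(\rho)$, where $\rho=h^\beta+1/(nh^d)$.

The conditional bias bound in [1] is stated for $C^1$ functions and without a margin $\delta$. Part (b) is a corrected version, and we show below that neither added condition can simply be dropped.

### 6.2 Proof of Bounds for Conditional Density Functionals

For (a), note that clipping, $G$ and $\psi$ are all Lipschitz. Thus $\Phi(\tilde p)$ is Lipschitz in each $\hat p_i$ for the $L_1$ norm. There are at most $kn$ independent observations, and each enters each KDE at most once, so the argument of Section 5.1 applies.

For (b), (6) and (7) give $\|\bar p_i-p_i\|_\infty=O(\rho)$ and $\mathbb E\|\hat p_i-p_i\|_2^2=O(\rho)$. Clipping moves $\hat p_i$ toward $p_i$, and acts only where $|\hat p_i-p_i|\ge\delta$. Therefore

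$$
|\tilde p_i-p_i|\le|\hat p_i-p_i|,\qquad|\tilde p_i-\hat p_i|\le|\hat p_i-p_i|^2/\delta.
$$

It follows that $e=\tilde p-p$ satisfies

$$
\iint\big(|\mathbb Ee|+\mathbb E|e|^2\big)\,dx\,dz=O(\rho). \tag{8}
$$

For fixed $z$, the function $t\mapsto\psi(\int G(p+te)\,dx)$ on $[0,1]$ has second derivative $O(\int|e|^2dx)$, by the chain rule and Cauchy–Schwarz. Its derivative at $0$ is $\int\Lambda\cdot e\,dx$ for a bounded nonrandom function $\Lambda(x,z)$. Hence

$$
\Phi(\tilde p)-\Phi(p)=\iint\Lambda\cdot e\,dx\,dz+O\Big(\iint|e|^2\,dx\,dz\Big),
$$

with a nonrandom implied constant. Taking expectations and using (8) proves (b). ∎

To see the role of the two added conditions, take $P\equiv1$ on $[0,1]^2$, $K=\frac12\mathbf 1_{[-1,1]}$, $\beta=2$, $h=n^{-1/4}$ and $f(t)=t$. Then $\rho=2n^{-1/2}$. At interior points the KDEs are eventually rescaled binomial variables. So $n^{1/4}(\hat P(x,z)-1)$ tends in law to $N(0,1/4)$, while $n^{1/4}(\hat P(z)-1)$ tends to $0$ in probability. In both of the following cases the error is the integral of a nonnegative function, and Fatou's lemma bounds the bias from below.

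- With $g(t)=t$ and $I_i=[1,2]$, there is no margin, and the bias is at least of order $n^{-1/4}$.
- With $g(t)=|t-1|^{3/2}$ and $I_i=[1/2,2]$, the function $g$ is only $C^1$, and the bias is at least of order $n^{-3/8}$.

### 6.3 Application to Rényi-$\alpha$ Conditional Mutual Information

Let $\alpha>0$ with $\alpha\ne1$, and let $K$ be as in Section 4. Suppose the joint density $P(x,y,z)$ lies in $\Sigma(\beta,L,r,d)$, where $d=d_x+d_y+d_z$, and that $0<\kappa_1\le P\le\kappa_2$. Its marginals inherit these bounds and, by differentiation under the integral, the smoothness and boundary conditions.

With the normalization of [1], the Rényi-$\alpha$ conditional mutual information is $\Phi(p)$, where the inner integral runs over $(x,y)$ and

$$
p=\big(P(z),P(x,y,z),P(x,z),P(y,z)\big),
$$

$$
G(a)=\left(a_1,\ \Big(\frac{a_2}{a_1}\Big)^{\alpha}\Big(\frac{a_3a_4}{a_1^2}\Big)^{1-\alpha}\right),\qquad\psi(s,t)=\frac{s\log t}{1-\alpha}.
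$$

Clip every KDE to $[\kappa_1/2,2\kappa_2]$, so that (a) and (b) apply with $\delta=\kappa_1/2$. For $h=n^{-1/(\beta+d)}$, the estimator has bias $O(n^{-\beta/(\beta+d)})$. It satisfies (4) with $C_V=CA^d$, where $C$ is determined by $\alpha$, $\kappa_1$ and $\kappa_2$.
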